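\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\ZZ}{\mathbb{Z}}\newcommand{\QQ}{\mathbb{Q}}\newcommand{\FF}{\mathbb{F}}
\newcommand{\TT}{\mathbb{T}}\newcommand{\A}{\mathbb{A}}\newcommand{\LL}{\mathbb{L}}
\newcommand{\CA}{\mathcal{A}}\newcommand{\CC}{\mathcal{C}}\newcommand{\CF}{\mathcal{F}}
\newcommand{\CI}{\mathcal{I}}\newcommand{\CL}{\mathcal{L}}\newcommand{\CO}{\mathcal{O}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\gp}{\mathfrak{p}}\newcommand{\gm}{\mathfrak{m}}\newcommand{\gh}{\mathfrak{h}}
\newcommand{\gw}{\mathfrak{w}}
\newcommand{\be}{\mathbf{e}}\newcommand{\bh}{\mathbf{h}}\newcommand{\bk}{\mathbf{k}}
\newcommand{\bl}{\mathbf{l}}\newcommand{\bm}{\mathbf{m}}\newcommand{\bn}{\mathbf{n}}
\newcommand{\GL}{\operatorname{GL}}\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PGL}{\operatorname{PGL}}\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\End}{\operatorname{End}}\newcommand{\Nm}{\operatorname{Nm}}
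\newcommand{\Frob}{\operatorname{Frob}}\newcommand{\pr}{\operatorname{pr}}
\newcommand{\Ha}{\mathrm{Ha}}
\def\smallmat#1#2#3#4{\bigl(\begin{smallmatrix}{#1}&{#2}\\{#3}&{#4}\end{smallmatrix}\bigr)}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{ithm}{Theorem}
\newtheorem{icor}[ithm]{Corollary}
\renewcommand{\theithm}{\Alph{ithm}}

\begin{document}

\title[Minimal weights of Hilbert modular eigenforms]{Minimal weights of Hilbert modular eigenforms in characteristic $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how the mod $p$ Hilbert modular eigenforms attached to an irreducible Galois representation are distributed among the weights. At each level prime to $p$ they are freely generated, under partial Frobenius operators and partial Hasse invariants, by the eigenforms of a single totally positive weight, and this weight is independent of the level. In particular we prove the existence of the minimal weight conjectured by Diamond and Sasaki. There is no hypothesis on $p$, on its ramification in the totally real field, or on the size of the Galois image.
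\end{abstract}

\maketitle

\section{Introduction}
From a mod $p$ eigenform of weight $k$, the Hasse invariant and the Frobenius operator $V$ produce forms of weights $k+p-1$ and $pk$ with the same eigenvalues away from $p$. The weights in which a Galois representation occurs form an arithmetic progression, and the weight part of Serre's Conjecture, in Edixhoven's version \cite{Ed}, is a formula for its first term.

Over a totally real field $F\neq\QQ$, even the existence of a first term is a problem. Let $\FF=\overline{\FF}_p$, let $S_p$ be the set of primes of $F$ over $p$, and let $\Sigma=\coprod_{\gp\in S_p}\Sigma_\gp$ be the set of embeddings $F\to\overline{\QQ}_p$. For $\bk,\bl\in\ZZ^\Sigma$ and a level $U$ prime to $p$, write $M_{\bk,\bl}(U)$ for the space of Hilbert modular forms over $\FF$, as defined in \cite{Di}. There are partial Hasse invariants $H_\theta$ of weight $(\bh_\theta,\mathbf 0)$ for $\theta\in\Sigma$ \cite{AG,RX}. If $\bk-\bk'=\sum m_\theta\bh_\theta$ with all $m_\theta\in\ZZ_{\ge0}$, we write $\bk'\le_\Ha\bk$ and $H^{\bk-\bk'}=\prod H_\theta^{m_\theta}$. This ordering is only partial.

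Dividing a non-zero form $f$ by as many partial Hasse invariants as possible defines its minimal weight $\bk_{\min}(f)$. Diamond and Kassaei \cite{DK} showed that it lies in an explicit cone $\Xi^{\min}\subset\ZZ_{\ge0}^\Sigma$. Diamond \cite{Di} constructed partial $\Theta$-operators and partial Frobenius operators
$$V_\gp:M_{\bk,\bl}(U)\longrightarrow M_{\phi_\gp\bk,\bl}(U),\qquad \phi_\gp\bk=\bk+\sum_{\theta\in\Sigma_\gp}k_\theta\bh_\theta,$$
and identified the kernels of the former with the images of the latter. He deduced \cite[Thm.~9.2.1]{Di} that a non-zero minimal weight is positive on $\Sigma_\gp$, provided $F_\gp\ne\QQ_p$ and $\Nm(\gp)>3$. Using an idea of Deo, Dimitrov and Wiese \cite{DDW}, Diamond and Sasaki \cite{DS2} have removed both conditions. Thus $\bk_{\min}(f)$ is either $\mathbf 0$ or an element of $\Xi^{\min}_+=\Xi^{\min}\cap\ZZ_{>0}^\Sigma$.

These results concern one form at a time. They were motivated by the geometric Serre weight conjecture (\cite[\S7]{DS1}, \cite[\S6]{DS2}), whose first part predicts that the weights of {\em all} the eigenforms attached to an irreducible Galois representation, for fixed $\bl$, have a least element, lying in $\Xi^{\min}_+$. We prove this in a more precise form. Let $M_{\bk,\bl}(U)[\rho]$ be the space of forms on which almost all Hecke operators act by the eigenvalues prescribed by $\rho$, and say that $\rho$ is modular of weight $(\bk,\bl)$ and level $U$ if this space is non-zero. For $\bn\in\ZZ_{\ge0}^{S_p}$ put $V^\bn=\prod V_\gp^{n_\gp}$ and $\phi^\bn=\prod\phi_\gp^{n_\gp}$.

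\begin{ithm}\label{ithm:main}
Let $\rho:G_F\to\GL_2(\FF)$ be irreducible and modular of some weight, and let $\bl\in\ZZ^\Sigma$. There is a unique $\bk_0=\bk_{\min}(\rho,\bl)\in\Xi_+^{\min}$ such that, for all $\bk\in\ZZ^\Sigma$ and all levels $U$ prime to $p$,
$$M_{\bk,\bl}(U)[\rho]=\bigoplus_{\bn\,:\,\phi^\bn\bk_0\le_\Ha\bk}H^{\bk-\phi^\bn\bk_0}\,V^\bn\bigl(M_{\bk_0,\bl}(U)[\rho]\bigr).$$
\end{ithm}

\begin{icor}\label{icor}
With the same notation:
\begin{enumerate}
\item $\rho$ is modular of weight $(\bk,\bl)$ if and only if $\bk\ge_\Ha\bk_0$;
\item if $\rho$ is modular of weight $(\bk,\bl)$ and level $U$, then it is modular of weight $(\bk_0,\bl)$ and the same level $U$;
\item the minimal weights of the eigenforms for $(\rho,\bl)$ are exactly the $\phi^\bn\bk_0$.
\end{enumerate}
\end{icor}

Part (1) is the first part of the conjecture. Its second part describes $\bk_0$ in terms of crystalline lifts, and we prove nothing about that; see \cite{DS1,DS2,Ya} for results in this direction. The theorem fails for reducible $\rho$, as the constant forms show.

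To see the difficulty, suppose that $\rho$ comes from a form which is ordinary at $\gp$, and from another which is ordinary at $\gp'$. Their weights may be incomparable, and one has to produce a form which is ordinary at both primes. Such statements are usually drawn from modularity lifting theorems, with the attendant restrictions on $p$ and $\rho$. Our argument stays in characteristic $p$.

\medskip

The paper is organized as follows. In \S\ref{sec:prelim} we collect what we need from \cite{Di}, and assemble the eigenforms of all weights $(\bk,\bl)$ into one space $E$. Diamond's description of the kernel of $\Theta$ provides left inverses $U_\gp$ of the $V_\gp$.

In \S\ref{sec:deg} we study classes which are fixed by $\SL_2(F_v)$ for some $v\nmid p$, or by a power of a partial Frobenius operator. We show that they are Eisenstein in several situations. The case of sections uses Chai's monodromy argument \cite{Ch}, together with strong approximation as in \cite{DT}. The main point is the case of \'etale covers of strata (Proposition~\ref{prop:etale}). There we evaluate a class on the Frobenius elements of CM points, and apply the norm relation familiar from Heegner points \cite{Gr2} at well chosen Taylor--Wiles primes. The conclusion is akin to Ihara's lemma \cite{DT,MS} and to the vanishing theorems of \cite{CT}, but we use neither.

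In \S\ref{sec:div} we ask when an eigenform is divisible by $V_\gp-\alpha$. As in Gross's work on companion forms \cite{Gr1}, the obstruction lies in a first cohomology group. We obtain the following (Theorem~\ref{thm:div}).

\begin{ithm}
Let $\alpha\in\FF^\times$. No non-zero element of $E/(V_\gp-\alpha)E$ is fixed by $\SL_2(F_v)$ with $v\nmid p$, or is an eigenvector with non-zero eigenvalue for $V_{\gp'}$ with $\gp'\ne\gp$.
\end{ithm}

In \S\ref{sec:min} we combine this with a multiplicity one argument, similar to the use of stabilized eigenforms in \cite{DS1}, to prove Theorem~\ref{ithm:main}.

\section{Preliminaries}\label{sec:prelim}
\subsection{Varieties, strata and Hecke operators}\label{sec:facts}
We follow the conventions of \cite[\S\S2--4]{Di}. There is a permutation $\sigma$ of $\Sigma$ whose cycles are the $\Sigma_\gp$, and there are integers $n_\theta\in\{1,p\}$ with $\prod_{\theta\in\Sigma_\gp}n_\theta=\Nm(\gp)$, such that
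$$\bh_\theta=n_\theta\be_{\sigma^{-1}\theta}-\be_\theta,\qquad \Xi^{\min}=\{\,\bk\mid n_\theta k_\theta\ge k_{\sigma^{-1}\theta}\text{ for all }\theta\,\}.$$
Let $\Lambda\subset\ZZ^\Sigma$ be the lattice spanned by the $\bh_\theta$. For a prime $v\nmid p$ we put $\Sigma_v=\emptyset$.

Let $\A$ be the ring of prime-to-$p$ finite adeles of $F$, and $G=\GL_2(\A)$. For small open compact $U\subset G$, let $Y_U$ be the fibre over $\FF$ of the Pappas--Rapoport model. It is smooth, and is obtained from a moduli scheme $\widetilde Y_U$ of abelian varieties $A$ with $\CO_F$-action by identifying polarizations which differ by $\CO_{F,(p),+}^\times$. The components of $\widetilde Y_U$ are indexed by $\A^\times/\det U$. The group $G$ acts on both towers. A {\em Hecke sheaf} is a $G$-equivariant system of quasi-coherent sheaves compatible with pull-back; the automorphic line bundles $\CA_{\bk,\bl}$ are examples. For arbitrary $U$, the space $M_{\bk,\bl}(U)$ consists of the $U$-invariants in $\varinjlim H^0(Y_{U'},\CA_{\bk,\bl})$. We usually omit the level from the notation.

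We use the following facts. All the objects in them are defined over a fixed finite field.
\begin{itemize}
\item[(F1)] For $J\subset\Sigma$, the common zero locus $Z_J$ of the $H_\theta$ with $\theta\in J$ is smooth of codimension $|J|$, and is proper if $J\ne\emptyset$ \cite{RX}. Every component of $Z_J$ meets $Z_\Sigma$ \cite[\S5]{DK}, and so contains a component of $Z_{J'}$ for each $J'\supset J$. We put $Z_J^\circ=Z_J-\bigcup_{\theta\notin J}Z_\theta$ and $Y^v=Y-\bigcup_{\theta\in\Sigma_v}Z_\theta$. The group $A[\gp^\infty]$ is ordinary on $Y^\gp$ and connected elsewhere.
\item[(F2)] There are $G$-invariant trivializations $G_\theta$ of $\CA_{\mathbf 0,\bh_\theta}$, and $B_\theta$ of the restriction of $\CA_{\bh_\theta+2\be_\theta,-\be_\theta}$ to $Z_\theta$ (\cite[\S4]{Di}, \cite[\S5]{DK}).
\item[(F3)] There are commuting $G$-equivariant finite flat universal homeomorphisms $\Phi_\gp:Y\to Y$, given by dividing $A$ by a non-trivial connected subgroup of $A[\gp]$. Pull-back defines commuting, multiplicative, $G$-equivariant maps $V_\gp:\CA_{\bk,\bl}\to\Phi_{\gp*}\CA_{\phi_\gp\bk,\phi_\gp\bl}$, adjoint to isomorphisms. After rescaling the $H_\theta$ we have $V_\gp H_\theta=H_{\sigma^{-1}\theta}^{n_\theta}$ for $\theta\in\Sigma_\gp$ and $V_\gp H_\theta=H_\theta$ otherwise, and likewise for the $G_\theta$ \cite[\S6, \S9.3]{Di}. We use the $G_\theta$ to identify weights $\bl$ which are congruent modulo $\Lambda$, so that $V_\gp$ preserves $\bl$.
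\item[(F4)] For $U=U(N)$ with $N$ sufficiently divisible, the minimal compactification $Y^{\min}$ is normal and projective, and is obtained by adding finitely many cusps. The $\CA_{\bk,\bl}$ extend to line bundles on it, and the $\Phi_\gp$ and the maps in the tower extend as well \cite[\S7.2, \S8.3]{Di}. By normality, so do the trace maps which define Hecke operators.
\end{itemize}

Fix an irreducible $\rho:G_F\to\GL_2(\FF)$ and a sufficiently divisible integer $N$ prime to $p$. For $v\nmid Np$, the eigenvalues $a_v$, $d_v$ prescribed by $\rho$ for $T_v$, $S_v$ are those for which $\rho(\Frob_v)$ has characteristic polynomial $X^2-a_vX+\Nm(v)d_v$. They define a maximal ideal $\gm$ of $\TT=\ZZ[T_v,S_v:v\nmid Np]$.

Unless a level is specified, cohomology groups are direct limits over the levels $U(N^n)$. The covers in this tower have degree prime to $p$, so the transition maps are injective. The limits have commuting actions of $\TT$ and $G_N=\prod_{v|N}\GL_2(F_v)$. If $M$ is a union of finite-dimensional $\TT$-stable subspaces, we view $M_\gm$ as a summand of $M$.

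The projective image of $\rho|_{G_{F(\mu_p)}}$ is not a $p$-group. Indeed, if it were a non-trivial $p$-group, its unique fixed line would be $G_F$-stable, and if it were trivial, the projective image of $\rho$ would be cyclic. So we may fix $v_1\nmid Np$ such that $\Nm(v_1)\equiv1\bmod p$ and $\rho(\Frob_{v_1})$ has distinct eigenvalues. Then
$$t:=T_{v_1}^2-(1+\Nm(v_1))^2S_{v_1}\notin\gm,$$
and $t$ kills every section of level prime to $v_1$ which is fixed by $\SL_2(F_{v_1})$.

\subsection{The filtration by weight}
Write $\bk=\sum w_\theta(\bk)\bh_\theta$ for $\bk\in\QQ^\Sigma$. The $w_\theta$ have bounded denominators on $\ZZ^\Sigma$. For $\theta\in\Sigma_\gp$ we have $(\phi_\gp\bk)_\theta=n_{\sigma\theta}k_{\sigma\theta}$ and
\begin{equation}\label{eqn:w}
w_\theta(\phi_\gp\bk)=w_\theta(\bk)+k_\theta=n_{\sigma\theta}w_{\sigma\theta}(\bk),
\end{equation}
while the coordinates outside $\Sigma_\gp$ are unchanged. Thus $\phi_\gp^{|\Sigma_\gp|}$ multiplies the coordinates in $\Sigma_\gp$ by $\Nm(\gp)$.

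Fix $\bl$, let $\bk$ range over a coset of $\Lambda$, and write $\CA_\bk=\CA_{\bk,\bl}$. For $\bk'\le_\Ha\bk$ we regard $\CA_{\bk'}$ as a subsheaf of $\CA_\bk$ by means of $H^{\bk-\bk'}$. Put $\CR=\bigcup_\bk\CA_\bk$ and $R=H^0(Y,\CR)=H^0(Y^{\min},\CR)$. Let $E\subset R$ be the subspace on which $T_v=a_v$ and $S_v=d_v$ for all $v\nmid Np$.

For a local section $s$ of $\CA_\bk\subset\CR$, let $w_\theta(s)$ be $w_\theta(\bk)$ minus the order to which $H_\theta$ divides $s$. This is independent of $\bk$, and $s$ lies in $\CA_{\bk'}$ if and only if $w_\theta(s)\le w_\theta(\bk')$ for all $\theta$. In particular $\bk_{\min}(f)=\sum w_\theta(f)\bh_\theta$ for $0\ne f\in R$. By (F3) we have injective maps $V_\gp:\CR\to\Phi_{\gp*}\CR$, and
\begin{equation}\label{eqn:wV}
w_\theta(V_\gp s)=n_{\sigma\theta}w_{\sigma\theta}(s)\ \text{ if }\theta\in\Sigma_\gp,\qquad w_\theta(V_\gp s)=w_\theta(s)\ \text{ otherwise.}
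\end{equation}
So $V_\gp$ preserves $\CA_\bk$ over $Y^\gp$, and preserves it everywhere if $-1<w_\theta(\bk)\le0$ for all $\theta\in\Sigma_\gp$. The same holds after restriction to $Z_J$ if $J\cap\Sigma_\gp=\emptyset$.

\subsection{$q$-expansions and the operators $U_\gp$}
Put $n(x)=\smallmat1x01$ and $d(y)=\smallmat y001$. The $q$-expansion at the cusp $\infty$ gives linear functionals $r_m$ on forms of all levels, indexed by $m\in\CO_{F,(p),+}\cup\{0\}$ and compatible with partial Hasse invariants. We recall their standard properties (see \cite[\S7.2, \S8]{Di}), writing $\doteq$ for equality up to a non-zero constant independent of $f$ and $m$.
\begin{itemize}
\item[(Q1)] If $r_m(d(y)f)=0$ for all $m$ and all $y\in\A^\times$, then $f=0$.
\item[(Q2)] $r_m(n(x)f)=\zeta(mx)r_m(f)$ for $x\in\A$, where $\zeta=\prod\zeta_v$ is a smooth character of $\A$. Each $\zeta_v$ is non-trivial, and has conductor $\CO_{F,v}$ if $v\nmid Np$.
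\item[(Q3)] $r_m(d(\nu)f)\doteq r_{\nu m}(f)$ for $\nu\in\CO_{F,(p),+}^\times$.
\item[(Q4)] $r_m(\Theta_\tau f)\doteq\tau(m)r_m(f)$ for $\tau:\CO_F/\gp\to\FF$. Also $r_m(V_\gp f)\doteq r_{m/\delta}(gf)$ for a fixed $g\in G$ and a fixed totally positive generator $\delta$ of $\gp\CO_{F,(p)}$, where the right side is zero if $m\notin\gp\CO_{F,(p)}$.
\end{itemize}
Here $\Theta_\tau$ is the $G$-equivariant operator of \cite[\S5.2]{Di}. It adds $(\bh_\theta+2\be_\theta,-\be_\theta)$ to the weight, for a certain $\theta\in\Sigma_\gp$. By \cite[Thm.~9.3.4]{Di}, its kernel on $R$ is $V_\gp R$.

A suitable scalar multiple $D_\gp$ of $\Theta_\tau^{\Nm(\gp)-1}$ is therefore an idempotent on $R$ with kernel $V_\gp R$; it erases the coefficients $r_m$ with $m\in\gp\CO_{F,(p)}$. As in the classical case, we define $U_\gp$ on $R$ by
$$V_\gp U_\gp=1-D_\gp.$$
Then $U_\gp V_\gp=1$ and $U_\gp D_\gp=0$. These operators commute with the Hecke action, and by (Q1) and (Q4) those attached to different primes commute with each other. Put
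$$E^0=\{\,f\in E\mid U_\gp f=0\text{ for all }\gp\in S_p\,\},\qquad\FF[V]=\FF[V_\gp:\gp\in S_p].$$
Call an element of $\FF[V]$ {\em admissible} if it is a product of factors $V_\gp-\alpha$ with $\gp\in S_p$ and $\alpha\in\FF^\times$.

\begin{lemma}\label{lem:U}
\begin{enumerate}
\item The operators $D_\gp$ and $U_\gp$ do not increase $w_\theta$ for $\theta\notin\Sigma_\gp$.
\item The map $\FF[V]\otimes E^0\to E$ is injective, and for each $f\in E$ there is an admissible $P$ such that $Pf$ is in its image.
\end{enumerate}
\end{lemma}
\begin{proof}
The operator $D_\gp$ shifts weights by a fixed vector supported on $\Sigma_\gp$. With (\ref{eqn:wV}) this gives (1). It also gives $n_{\sigma\theta}w_{\sigma\theta}(U_\gp f)\le w_\theta(f)+C$ for $\theta\in\Sigma_\gp$, with $C$ independent of $f$. As $\prod_{\theta\in\Sigma_\gp}n_\theta>1$, the forms $U_\gp^if$ have bounded weight and level, so they span a finite-dimensional space.

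Injectivity in (2) holds because $\prod_\gp D_\gp U_\gp^{n_\gp}$ extracts the coefficient of $V^\bn$. Given $f$, choose a monic $\sum_{i\le n}c_iX^i$ such that $\sum c_iU_\gp^if=0$ for all $\gp$. From $V_\gp^iU_\gp^i=1-\sum_{j<i}V_\gp^jD_\gp U_\gp^j$ we get
$$\sum_ic_iV_\gp^{n-i}=V_\gp^n\sum_ic_iU_\gp^i+\sum_{j<i}c_iV_\gp^{n-i+j}D_\gp U_\gp^j.$$
The product over $\gp$ of these operators maps $f$ into $\FF[V]E^0$. Since $c_n=1$, it is a non-zero multiple of an admissible element.
\end{proof}

\section{Degenerate classes}\label{sec:deg}
Let $v\mid Np$. We call a section or cohomology class {\em degenerate at $v$} if it is fixed by $\SL_2(F_v)$ when $v\mid N$, and if it is fixed by a positive power of $V_v$ when $v\mid p$. We will often use that a finitely generated subgroup of $\GL_n(\FF)$ is finite. We will also use that $\SL_2(F_v)$ is perfect, has no proper subgroup of finite index, and has no non-trivial finite-dimensional smooth representation.

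\subsection{Monodromy}
The following is a version of a theorem of Chai \cite{Ch}.

\begin{lemma}\label{lem:mono}
Suppose that $J\cap\Sigma_\gp=\emptyset$ for some $\gp\in S_p$, and let $v\nmid p$. Then $\SL_2(F_v)$ acts trivially on $\varprojlim_n\pi_0(Z_{J,U(Nv^n)})$. The same holds for any $G$-equivariant finite \'etale cover of $Z_J^\circ$.
\end{lemma}
\begin{proof}
Fix a component of $\varprojlim\widetilde Y_{U(Nv^n)}$, and let $\Pi$ be the set of components of the preimage of $Z_J$ in it. The group $\SL_2(F_v)$ acts on $\Pi$, and its compact open subgroup $U^1=U(N)\cap\SL_2(F_v)$ has finitely many orbits. The stabilizer in $U^1$ of $\xi\in\Pi$ is the geometric monodromy group of the $v$-adic Tate module on the component $X\subset\widetilde Y_{U(N)}$ below $\xi$. Let $\gh\subset\mathfrak{sl}_2(F_v)$ be its Lie algebra over $\QQ_\ell$, where $v\mid\ell$. Since the Tate module is pure, $\gh$ is semisimple \cite[1.3.9, 3.4.1]{De}.

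Suppose that $\gh=0$. On a connected finite \'etale cover of $X$, any two points over the same large finite field then have the same Frobenius polynomial over $F_v$. This polynomial has coefficients in $F$, and its norm to $\QQ$ is the usual Frobenius polynomial. So the $p$-rank is constant on $X$. But by (F1), $X$ has points of positive $p$-rank and points of $p$-rank zero. Hence $\gh\ne0$.

The trace form is non-degenerate on $\gh$, so there is an orthogonal projection $e$ of $\mathfrak{sl}_2(F_v)$ onto $\gh$. Its $\SL_2(F_v)$-conjugates lie in finitely many $U^1$-orbits, so they form a bounded set. Conjugating $e$ by a unipotent one-parameter subgroup thus gives a bounded polynomial function, which must be constant. Therefore $\gh$ is an ideal, and $\gh=\mathfrak{sl}_2(F_v)$.

It follows that $\Pi$ is finite, so the action on it is trivial. For a finite \'etale cover the orbits are again finite, hence trivial.
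\end{proof}

\subsection{Sections}
\begin{proposition}\label{prop:H0}
Let $v\mid Np$. Let $\CC$ be a coherent Hecke sheaf on $Y^v$ whose associated points are generic points of strata $Z_J$ with $J\cap\Sigma_v=\emptyset$. If $v\mid p$, suppose given a $G$-equivariant map $V_v^m:\CC\to\Phi_{v*}^m\CC$ for some $m\ge1$. Then $t$ kills every section $s$ of $\CC$ which is degenerate at $v$.
\end{proposition}
\begin{proof}
We show that $s$ is fixed by $\SL_2(F_{v_1})$. By (F1) it suffices to do so on stalks at the generic points of $Z=Z_{\Sigma-\Sigma_v}$, in the tower of levels at $v_1$.

Suppose first that $v\mid p$. We claim that a rational function on a component $X$ of $Z$ which is fixed by a power $\Psi$ of $\Phi_v$ is constant. Choose $x\in X\cap Z_\Sigma$. The $H_\theta$ with $\theta\in\Sigma_v$ give a regular system of parameters at $x$. After replacing $\Psi$ by a power, it fixes $x$ and takes each parameter to a unit times its $q$-th power, for some $q>1$. The lexicographic valuation $\nu$ defined by the parameters then satisfies $\nu\circ\Psi^*=q\nu$, so it vanishes on non-zero fixed functions. Its residue field is $\FF$, and subtracting the residue from a fixed function proves the claim.

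Let $\CI$ be the ideal of $Z$, which is stable under $\Phi_v^*$. In the stalk of $\CI^n\CC/\CI^{n+1}\CC$ at the generic point of $X$, degenerate vectors which are independent over $\FF$ are independent over $\FF(X)$; this follows by applying the claim to the coefficients of a shortest relation. So the degenerate vectors form an $\FF$-space whose dimension is bounded independently of the level. By Lemma~\ref{lem:mono}, $\SL_2(F_{v_1})$ acts on the direct limit of these spaces along any compatible system of components. The action is smooth, hence trivial. Thus $\SL_2(F_{v_1})$ acts unipotently, and so trivially, on the degenerate germs of $\CC/\CI^n\CC$ for every $n$. Krull's intersection theorem completes this case.

Now suppose that $v\mid N$, so that $Z=Z_\Sigma$. Let $x$ be a point above $Z$ in the tower $\widetilde Y$ with infinite level at $v$ and $v_1$, and let $\Gamma$ be its stabilizer in $\SL_2(F_v)\times\SL_2(F_{v_1})$. As $Z$ is finite at each level, $\Gamma$ is cocompact, and in particular non-abelian. It consists of quasi-isogenies of $A_x$. So $\End^0_F(A_x)$ is a quaternion algebra, and $\Gamma$ is a $\{v,v_1\}$-arithmetic subgroup of its norm one group. Being finitely generated, $\Gamma$ has a subgroup $\Gamma'$ of finite index which acts trivially on $(\CC/\CI^n\CC)_x$. By strong approximation, $\Gamma'$ has dense image in $\SL_2(F_{v_1})$. The function $g\mapsto(gs)_x\bmod\CI^n$ is locally constant, and invariant under $\Gamma'$ and $\SL_2(F_v)$. It is therefore constant, for every $x$ and $n$.
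\end{proof}

\begin{corollary}\label{cor:H0}
Let $\gp\in S_p$.
\begin{enumerate}
\item If $J\cap\Sigma_\gp=\emptyset$ and $-1<w_\theta(\bk)\le0$ for all $\theta\in\Sigma_\gp$, then $H^0(Z_J,\CA_\bk)_\gm=0$.
\item If $0\ne f\in E$, then $\bk_{\min}(f)\in\Xi_+^{\min}$. For every $\alpha\in\FF$, the form $(V_\gp-\alpha)f$ is non-zero of minimal weight $\phi_\gp\bk_{\min}(f)$.
\end{enumerate}
\end{corollary}
\begin{proof}
In (1), $V_\gp$ is injective on the finite-dimensional space of sections of any given level, so every section is degenerate at $\gp$.

In (2), let $\bk=\bk_{\min}(f)\in\Xi^{\min}$. If one of its coordinates in $\Sigma_\gp$ vanished, they all would, contradicting (1). (This is also contained in the result of \cite{DS2} quoted above.) The case $\alpha=0$ is (\ref{eqn:wV}), so assume $\alpha\ne0$. For $\theta\in\Sigma_\gp$ we have $w_\theta(V_\gp f)>w_\theta(f)$ by (\ref{eqn:w}), so $w_\theta((V_\gp-\alpha)f)=w_\theta(V_\gp f)$. For $\theta\notin\Sigma_\gp$, the image of $f$ in $\CA_\bk|_{Z_\theta\cap Y^\gp}$ is non-zero, and by the proposition it is not killed by $V_\gp-\alpha$. So $w_\theta((V_\gp-\alpha)f)=w_\theta(f)$.
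\end{proof}

\subsection{\'Etale covers}\label{sec:etale}
For the rest of \S\ref{sec:deg}, fix $\gp\in S_p$ and a prime $v\mid Np$ different from $\gp$, and let $J\subset\Sigma$ be disjoint from $\Sigma_\gp\cup\Sigma_v$.

Let $\CL$ be the restriction of some $\CA_\bk$ to $Z_J^\circ$, and let $q>1$ be a power of $p$. Suppose that $H$ is a $G$-invariant trivialization of $\CL^{1-q}$, which is fixed by a power of $V_v$ if $v\mid p$. The equation $Hs^{q-1}=1$ in $\CL$ defines a $G$-equivariant finite \'etale cover $I\to Z_J^\circ$. If $v\mid p$, then that power of $V_v$ lifts a power of $\Phi_v$ to a $G$-equivariant endomorphism $\Psi$ of $I$, and degeneracy refers to $\Psi^*$.

\begin{proposition}\label{prop:etale}
If $c\in H^1(I,\FF_p)$ is killed by $\gm$ and degenerate at $v$, then $c=0$.
\end{proposition}
\begin{proof}
Suppose that $c\ne0$. Replacing $N$ by a power, we may assume that $c$ has level $U=U(N)$. Choose a finite field $\kappa$ over which the tower $I$ and its endomorphisms are defined, and such that $c$ is Galois invariant. At every level the map from $H^1(I_\kappa,\FF_p)$ onto the Galois invariants in $H^1(I,\FF_p)$ has kernel $H^1(\kappa,H^0(I,\FF_p))$, which is killed by $t$ by Lemma~\ref{lem:mono}. So $c$ has a unique lift to $I_\kappa$ which is killed by $\gm$. This lift is again degenerate at $v$, and we also call it $c$. For a closed point $x$ of $I_\kappa$, put $c(x)=c(\Frob_x)\in\FF_p$.

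\smallskip\noindent{\em Step 1: choice of a point.}
Choose $v_0\nmid6Np$ which splits completely in the field $F_\rho$ cut out by $\rho$. Let $\Delta$ be the fundamental group of a component of $I_\kappa$ on which $c\ne0$. By Lemma~\ref{lem:mono}, the image of $\Delta$ in $\PGL_2(\CO_F/v_0)$ contains the simple group $\PSL_2(\CO_F/v_0)$. If $v\mid N$, its image in $\PGL_2(F_v)$ is a pro-$\ell$ group with $\ell\ne p$, and contains split regular elements.

We can therefore find $g\in\Delta$ such that $c(g)\ne0$, such that $g$ is split regular at $v$ if $v\mid N$, and such that $g$ has no fixed point on $\mathbb P^1(\CO_F/v_0)$. Indeed the first two conditions concern quotients of coprime orders. Their product is prosolvable, so we remain free to move $g$ within its coset modulo $\PSL_2(\CO_F/v_0)$. The conditions are open, so by the Chebotarev density theorem we may take $g=\Frob_x$.

Let $\bar x$ be a geometric point over $x$, with abelian variety $A$, and let $K=\End_F^0(A)$. As $A$ is ordinary at $\gp$, this is a CM quadratic extension of $F$ in which $\gp$ splits. Since $\Frob_x$ fixes $\bar x$, the Frobenius isogeny defines an element $\pi\in K$, and $u=\pi/\bar\pi$ is not a unit at the primes over $\gp$. By the choice of $x$, the prime $v_0$ is inert in $K$. Hence $K\not\subset F_\rho$, and $\rho|_{G_K}$ is irreducible. The prime $v$ splits in $K$: by the choice of $x$ if $v\mid N$, and because $A$ is ordinary at $v$ if $v\mid p$. Fix an integer $M\ge1$ with $M\CO_K\subset Np\End_{\CO_F}(A)$.

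\smallskip\noindent{\em Step 2: a second symmetry of the fibre.}
For a prime $v'\nmid M$, let $\pr_1,\pr_2:I_{U\cap U_0(v')}\to I_U$ be the maps defining $T_{v'}$, and put $c'=\pr_2^*c$. The trace on $H^1$ is dual to the transfer, so
\begin{equation}\label{eqn:trace}
(T_{v'}c)(x)=\sum_{\pr_1(z)=x}c'(z),
\end{equation}
where $z$ runs over closed points. The fibre of $\pr_1$ over $\bar x$ is the set of lines in $A[v']$, and the points $z$ are the orbits of $\pi$ on it. We construct $\pi'\in K^\times$, independent of $v'$, such that $c'(\pi'z)=c'(z)$ for all $z$.

If $v\mid p$, some power of $\Psi$ fixes both $c$ and $\bar x$. It defines an endomorphism $\pi'$ of $A$ whose kernel is a non-trivial connected subgroup of $A[v^\infty]$, and it acts on the fibre through $\pi'$. It fixes $c'$ and preserves residue fields, so $c'(\pi'z)=c'(z)$.

If $v\mid N$, choose $\pi'$ with $\pi'\bar\pi'=1$ which is not a unit above $v$, but is a unit congruent to $1$ modulo $M$ at all other finite places. Choose a basis of the $v$-adic Tate module lifting the level structure, and let $\gamma\in\SL_2(F_v)$ be the matrix of $\pi'$. The basis defines a point of level $U\cap\gamma U\gamma^{-1}$ which both legs of the Hecke correspondence of $\gamma$ send to $\bar x$. It has the same residue field as $x$, because $\pi$ commutes with $\pi'$. The pull-backs of $c$ along the two legs agree, hence so do those of $c'$. Evaluating them above this point gives $c'(\pi'z)=c'(z)$.

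In both cases $u'=\pi'/\bar\pi'$ is a unit above $\gp$ but not above $v$. So $u$ and $u'$ are multiplicatively independent.

\smallskip\noindent{\em Step 3: choice of $v'$.}
An irreducible subgroup of $\GL_2(\FF)$ is non-abelian and has no non-trivial normal $p$-subgroup. So the closed commutator subgroup of $G_K$ contains an element $g_0$ such that $\rho(g_0)\ne1$ has order prime to $p$. Then $\det\rho(g_0)=1$ and $\operatorname{tr}\rho(g_0)\ne2$. Replacing $g_0$ by its prime-to-$p$ part, we may assume that it fixes all $p$-power roots of $u$ and $u'$.

Let $L$ be the compositum of $F_\rho$ and the ray class field of $K$ modulo $M$. By Kummer theory, the Galois group of $L(\mu_{p^\infty},u^{1/p^\infty},u'^{1/p^\infty})$ over $L(\mu_{p^\infty})$ is open in $\ZZ_p(1)^2$. So some $g_1\in G_L$ fixes $\mu_{p^\infty}$ and $u^{1/p^\infty}$, but moves $u'^{1/p^n}$ for some $n$. Applying the Chebotarev density theorem to $g_0g_1$, we obtain a prime $v'\nmid M$ which splits as $\gw\bar\gw$ in $K$, such that:
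\begin{itemize}
\item[(a)] $a_{v'}\ne2$;
\item[(b)] $\gw$ has a generator $\beta\equiv1\bmod M$;
\item[(c)] $u$ is a $p^n$-th power modulo $\gw$, and $u'$ is not.
\end{itemize}

\smallskip\noindent{\em Step 4: the norm relation.}
The lines $A[\gw]$ and $A[\bar\gw]$ are fixed by $\pi$. The isogenies $\beta$ and $\bar\beta$ act trivially on $A[N]$ and on $H^1_{\mathrm{dR}}(A)$, and hence on the fibre of $\CL$. So $\pr_2$ sends both lines to $\bar x$, and each contributes $c(x)$ to (\ref{eqn:trace}).

The remaining points $z$ form a torsor under $(\CO_K/\gw)^\times/\langle u\rangle$, on which $\pi'$ acts as $u'$. By (c), each orbit of $\pi'$ has length divisible by $p$. As $c'$ is constant on orbits, these points contribute zero. Thus $((T_{v'}-2)c)(x)=0$.

The same argument, with the same $x$, $\pi'$ and $v'$, applies to every element of $\TT c$. By (a), $T_{v'}-2$ is invertible on $\TT c$. Hence $c(x)=0$, contrary to the choice of $x$.
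\end{proof}

\subsection{Coherent cohomology}
Put $X_J=Z_J$ for $J\ne\emptyset$, and $X_\emptyset=Y^{\min}$.

\begin{proposition}\label{prop:H1}
Suppose that $-1<w_\theta(\bk)\le0$ for all $\theta\in\Sigma_\gp\cup\Sigma_v$. Let $W(J,\bk)$ be the space of classes in $H^1(X_J,\CA_\bk)$ which are killed by $\gm$ and degenerate at both $\gp$ and $v$. Then $W(J,\bk)=0$.
\end{proposition}
\begin{proof}
We use descending induction on $J$. If $\theta\notin J\cup\Sigma_\gp\cup\Sigma_v$, then Corollary~\ref{cor:H0}(1) gives an exact sequence
\begin{equation}\label{eqn:seq}
0\to H^1(X_J,\CA_{\bk-\bh_\theta})_\gm\to H^1(X_J,\CA_\bk)_\gm\to H^1(X_{J\cup\{\theta\}},\CA_\bk)_\gm.
\end{equation}
By induction it follows that $W(J,\bk-\bh_\theta)=W(J,\bk)$.

Let $\CL=\CA_\bk|_{X_J}$. The weights of the $H_\theta$ for $\theta\notin J$, the $B_\theta$ for $\theta\in J$, and all the $G_\theta$ span a subgroup of $(\ZZ^\Sigma)^2$ whose index is a product of integers $\Nm(\gp')\pm1$. So for some power $q>1$ of $p$, a monomial $H$ in these sections trivializes $\CL^{1-q}$ over $Z_J^\circ$. For $\theta\in\Sigma_\gp\cup\Sigma_v$, the exponent of $H_\theta$ is $(1-q)w_\theta(\bk)$, which lies in $[0,q-1)$. For any other $\theta\notin J$, subtracting $\bh_\theta$ from $\bk$ adds $q-1$ to the exponent. We may therefore assume that the exponents of all the $H_\theta$ lie in $[0,q-1)$.

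Define $\varphi:\CL\to\CL$ by $\varphi(s)=Hs^q$. It commutes with the Hecke action. The operator $V_\gp$ fixes $H_\theta$ and $G_\theta$, which we have identified with $1$, and it has finite order on a finite-dimensional space containing $B_\theta$ if $\theta\in J$. So a power of $V_\gp$ fixes $H$ and commutes with $\varphi$. The same is true of $V_v$ if $v\mid p$. Hence $\varphi$ preserves $W(J,\bk)$.

We claim that $\varphi$ is injective on $W(J,\bk)$. View $\varphi$ as a linear map from $\CL$ to its direct image under the $q$-power Frobenius, with cokernel $\CC$. If $s$ is a rational section such that $Hs^q$ is regular, then $s$ is regular, by normality and the bound on the exponents. So $\CC$ is torsion-free. A class in $W(J,\bk)$ killed by $\varphi$ lifts to $H^0(X_J,\CC)$. This space is finite-dimensional at each level, so by the Fitting decomposition we can take the lift to be degenerate at $\gp$. By Proposition~\ref{prop:H0} the class is killed by $t$, and is therefore zero.

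If $W(J,\bk)\ne0$, it now contains a non-zero class fixed by $\varphi$, since $\varphi$ is $q$-linear and bijective at each level. On the \'etale site of $X_J$ we have the Artin--Schreier sequence
$$0\longrightarrow\LL\longrightarrow\CL\xrightarrow{\,1-\varphi\,}\CL\longrightarrow0.$$
As $1-\varphi$ is surjective on $H^0(X_J,\CL)$, it identifies $H^1(X_J,\CL)^{\varphi=1}$ with $H^1(X_J,\LL)$.

Let $j:Z_J^\circ\to X_J$ be the inclusion. Along any divisor, a non-zero solution of $s=Hs^q$ has integral order in $(-1,0]$, so it is regular. Thus $\LL=j_*j^*\LL$, and $H^1(X_J,\LL)$ injects into $H^1(Z_J^\circ,\LL)$. The cover $I$ of \S\ref{sec:etale} has degree $q-1$ and trivializes $\LL$, so the latter group injects into $H^1(I,\FF_q)$. All these maps are equivariant, and we have a contradiction to Proposition~\ref{prop:etale}.
\end{proof}

\section{Division by partial Frobenius operators}\label{sec:div}
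In this section we fix $\gp\in S_p$, and write $V=V_\gp$ and $\Phi=\Phi_\gp$.

\subsection{A local splitting}
\begin{lemma}\label{lem:split}
Let $\CF,\CF'\subset\CR$ be sums of subsheaves of the form $\CA_\bk$. Then $V^{-1}(\CF+\CF')=V^{-1}\CF+V^{-1}\CF'$ on $Y$. Moreover each stalk of $\Phi_*\CR/(V\CR+\Phi_*\CF)$ is a direct summand of the corresponding stalk of $\Phi_*(\CR/\CF)$.
\end{lemma}
\begin{proof}
Let $y=\Phi(x)$, and consider the finite flat extension $B=\CO_{Y,y}\subset B'=\CO_{Y,x}$. Both assertions follow if there is a $B$-linear projection of $\CR_x$ onto $V\CR_y$ which preserves every $\CA_{\bk,x}$.

Let $z_i\in B'$ be equations for the divisors $Z_\theta$ through $x$. By (F3), those through $y$ have equations $s_i\in B$ with $s_iB'=z_i^{m_i}B'$ for some $m_i\ge1$. The ring $B'/(z_i)$ is finite over $B/(s_i)$, and both are regular of the same dimension, so it is free. Filtering $B'/(s_i)$ by monomials in the $z_i$, we see that $b_0=\prod z_i^{m_i-1}$ is part of a basis of $B'/(s_i)$ over $B/(s_i)$, and hence of a basis of $B'$ over $B$.

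Choose a $B$-linear map $\lambda:B'\to B$ with $\lambda(b_0)=1$, and put $e(b)=\lambda(b_0b)$. This is a projection onto $B$. After inverting the $s_i$, it maps $\prod z_i^{a_i}B'$ into $\prod s_i^{\lceil a_i/m_i\rceil}B\subset\prod z_i^{a_i}B'$, for all integers $a_i$. Choosing a basis of some $\CA_{\bk,y}$ turns $e$ into the required projection.
\end{proof}

\subsection{The cokernel of $V_\gp-\alpha$}
\begin{theorem}\label{thm:div}
Let $\alpha,\beta\in\FF^\times$, and let $v\mid Np$ be different from $\gp$. Put $\Gamma=\SL_2(F_v)$ if $v\mid N$, and $\Gamma=\{\beta^{-1}V_v\}$ if $v\mid p$. Then $E/(V-\alpha)E$ has no non-zero element fixed by $\Gamma$.
\end{theorem}
\begin{proof}
Suppose that $f\in E$, and that for each $\gamma\in\Gamma$ we have $(\gamma-1)f=(V-\alpha)f_\gamma$ with $f_\gamma\in E$. We will solve the equations
\begin{equation}\label{eqn:g}
(V-\alpha)g=f,\qquad(\gamma-1)g=f_\gamma,
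\end{equation}
first for the polar part of $g$, and then in $E$. Let $\CR_\gp\subset\CR$ be the subsheaf on which $w_\theta\le0$ for all $\theta\in\Sigma_\gp$. Define $\CR_v$ in the same way, so that $\CR_v=\CR$ if $v\mid N$.

\smallskip\noindent{\em Step 1: a solution in $H^0(Y,\CR/\CR_\gp)$.}
Take $\varepsilon\in\QQ_{>0}^\Sigma$, and let $\CF_n\subset\CR$ be the subsheaf on which $w_\theta\le w_\theta(\phi_\gp^n\varepsilon)$ for all $\theta\in\Sigma_\gp$. By (\ref{eqn:w}) these bounds are positive and increase to infinity with $n$. We take $\varepsilon$ so small that $\CF_0=\CF_1=\CR_\gp$. By (\ref{eqn:wV}) we have $V^{-1}\CF_{n+1}=\CF_n$. It follows that the maps
$$V,\ V-\alpha:\ H^0(Y,\CR/\CF_n)\longrightarrow H^0(Y,\CR/\CF_{n+1})$$
are injective; for the second, an element of the kernel which lies in $\CF_{i+1}/\CF_n$, with $i\ge n$, lies in $\CF_i/\CF_n$.

We construct by descending induction $g_n\in H^0(Y,\CR/\CF_n)$ with $(V-\alpha)g_n=f$ modulo $\CF_{n+1}$. By injectivity, such a $g_n$ has the same Hecke eigenvalues as $f$ and satisfies $(\gamma-1)g_n=f_\gamma$. For large $n$ we take $g_n=0$.

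Given $g_n$ with $n\ge1$, put $h=f+\alpha g_n\in H^0(Y,\CR/\CF_n)$, so that $(\gamma-1)h=Vf_\gamma$. Consider the exact sequence
$$0\longrightarrow\CR/\CF_{n-1}\xrightarrow{\ V\ }\Phi_*(\CR/\CF_n)\longrightarrow\CC\longrightarrow0.$$
The image of $h$ in $\CC$ is fixed by $\Gamma$ and killed by $\gm$. By Lemma~\ref{lem:split}, the associated points of $\CC$ are generic points of divisors $Z_\theta$ with $\theta\in\Sigma_\gp$. Moreover $\CC$ is the union of the images of the $\Phi_*\CA_\bk$. These are coherent Hecke sheaves, and are stable under $V_v$ over $Y^v$ if $v\mid p$. So the image of $h$ vanishes, by Proposition~\ref{prop:H0}, and $h=Vg_{n-1}$ for some $g_{n-1}$. As $Vg_{n-1}=Vg_n$ modulo $\CF_{n+1}$, the section $g_{n-1}$ lifts $g_n$. Hence $(V-\alpha)g_{n-1}=f$ modulo $\CF_n$. This completes the induction, and $g_0$ solves (\ref{eqn:g}).

\smallskip\noindent{\em Step 2: a solution in $H^0(Y,\CR/\CR')$, where $\CR'=\CR_\gp\cap\CR_v$.}
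There is nothing to do unless $v\mid p$. In that case we may exchange the roles of $\gp$ and $v$ in Step 1, and obtain a solution of (\ref{eqn:g}) in $H^0(Y,\CR/\CR_v)$. By Lemma~\ref{lem:split} we have $V^{-1}(\CF_{n+1}+\CR_v)=\CF_n+\CR_v$, so $V-\alpha$ is injective on sections of $\CR/(\CR_\gp+\CR_v)$. The two solutions therefore agree there, and glue to a solution $g$ with the Hecke eigenvalues of $f$.

\smallskip\noindent{\em Step 3: a solution in $E$.}
The sheaf $\CR/\CR'$ vanishes near the cusps, so $g$ has a coboundary in $H^1(Y^{\min},\CR')$. This class is killed by $\gm$, and by (\ref{eqn:g}) it is degenerate at $\gp$ and at $v$. Now $\CR'$ is the union of the $\CA_\bk$ with $\bk$ as in Proposition~\ref{prop:H1}, and by (\ref{eqn:seq}) the maps between the groups $H^1(Y^{\min},\CA_\bk)_\gm$ are injective. So the class lies in some $W(\emptyset,\bk)$, and vanishes.

Hence $g$ lifts to $R_\gm$. By Corollary~\ref{cor:H0}(1), $R_\gm$ injects into $H^0(Y,\CR/\CR')$. The lift therefore lies in $E$ and satisfies $(V-\alpha)g=f$.
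\end{proof}

\begin{corollary}\label{cor:div}
Let $P\in\FF[V_\gp]$ be admissible. Then $E/PE$ has no non-zero element degenerate at a prime $v\mid N$. If $P'$ is admissible and does not involve $V_\gp$, then $PE\cap P'E=PP'E$.
\end{corollary}
\begin{proof}
Each $V-\alpha$ is injective on $E$, so $E/PE$ is a successive extension of modules $E/(V-\alpha)E$. The theorem gives the first assertion, and shows that $P'$ is injective on $E/PE$.
\end{proof}

\section{Minimal weights of eigenforms}\label{sec:min}
Assume now that $E\ne0$. Then $E^0\ne0$, by Lemma~\ref{lem:U} and Corollary~\ref{cor:H0}(2).

\subsection{The space $E^0$}
\begin{lemma}\label{lem:generic}
Let $\psi:E^0\to M$ be a $G_N$-equivariant linear map whose image has no non-zero element degenerate at a prime $v\mid N$. Then $\psi$ is zero or injective.
\end{lemma}
\begin{proof}
This is the usual argument with Kirillov models. For $f\in E^0$ and $y\in\A^\times$, put $W_f(y)=r_1(d(y)f)$. Since $D_\gp f=f$ for all $\gp$, properties (Q1) and (Q3) show that $W_f$ determines $f$. Let $v\nmid Np$, with uniformizer $\varpi_v$. The function $W_f$ is invariant under $\CO_{F,v}^\times$. By (Q2) it vanishes unless $y_v\in\CO_{F,v}$, and in that case
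$$a_vW_f(y)=\Nm(v)W_f(y\varpi_v)+d_vW_f(y\varpi_v^{-1}).$$
So $f$ is determined by the restriction of $W_f$ to $F_N^\times$, where $F_N=\prod_{v|N}F_v$.

In this way $E^0$ becomes a space of locally constant functions on $F_N^\times$, each with support bounded in $F_N$. The $d(y)$ act by translation, and $n(x)$ acts as multiplication by $\zeta(x\,\cdot\,)$. Compact subgroups of $F_N$ have order prime to $p$. Averaging $\zeta(-xy_0)n(x)$ over a large one multiplies a function by the characteristic function of a small neighbourhood of $y_0$. Hence every non-zero $G_N$-stable subspace of $E^0$ contains $C_c^\infty(F_N^\times)$.

Suppose that $\psi$ is neither zero nor injective. It kills $C_c^\infty(F_N^\times)$, and so kills $\prod_{v|N}(n(x_v)-1)f$ for all $f\in E^0$ and $x_v\in F_v$. Choose a maximal set $S$ of primes dividing $N$ for which some vector $\prod_{v\in S}(n(x_v)-1)\psi(f)$ is non-zero. There is a prime $v\mid N$ outside $S$, and the vector is fixed by $n(F_v)$. Since its stabilizer is open, it is fixed by $\SL_2(F_v)$. This is a contradiction.
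\end{proof}

\begin{proposition}\label{prop:E0}
\begin{enumerate}
\item All non-zero elements of $E^0$ have the same minimal weight $\bk^*$.
\item If $P\in\FF[V_\gp]$ is admissible and $E^0\cap PE\ne0$, then $E^0\subset PE$.
\item If $f=\sum V^\bn f_\bn\ne0$ with all $f_\bn\in E^0$, then $\bk_{\min}(f)=\phi^\bm\bk^*$, where $m_\gp=\max\{n_\gp\mid f_\bn\ne0\}$.
\end{enumerate}
\end{proposition}
\begin{proof}
For any $\bk$, Proposition~\ref{prop:H0} shows that the lemma applies to the map $E^0\to H^0(Y,\CR/\CA_\bk)$. This gives (1). By Corollary~\ref{cor:div} it also applies to $E^0\to E/PE$, which gives (2).

For (3), let $\theta\in\Sigma_\gp$. The numbers $w_\theta(\phi_\gp^i\bk^*)$ increase strictly with $i$, so $w_\theta(f)\le w_\theta(\phi^\bm\bk^*)$. Choose $\bn$ with $f_\bn\ne0$ and $n_\gp=m_\gp$, and put
\begin{equation}\label{eqn:Pi}
\Pi_\bn=\prod_{\gp'\ne\gp}D_{\gp'}U_{\gp'}^{n_{\gp'}}.
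\end{equation}
Then $\Pi_\bn f$ is the sum of $V_\gp^{m_\gp}f_\bn$ and of elements of $V_\gp^iE^0$ with $i<m_\gp$. By Lemma~\ref{lem:U}(1), we get $w_\theta(f)\ge w_\theta(\Pi_\bn f)=w_\theta(\phi^\bm\bk^*)$.
\end{proof}

\subsection{Proof of Theorem~\ref{ithm:main}}
If $P\in\FF[V_\gp]$ is admissible and $E^0\subset PE$, then $\phi_\gp^{-\deg P}\bk^*\in\ZZ_{>0}^\Sigma$ by Corollary~\ref{cor:H0}(2). This bounds $\deg P$. Choose such a polynomial $Q_\gp$ of maximal degree, and put $Q=\prod_\gp Q_\gp$. By Corollary~\ref{cor:div} we have $E^0\subset QE$. Let
$$E_{\min}=\{\,f\in E\mid Qf\in E^0\,\},\qquad\bk_0=\Bigl(\prod_\gp\phi_\gp^{-\deg Q_\gp}\Bigr)\bk^*.$$
Then $Q:E_{\min}\to E^0$ is an isomorphism. Every non-zero element of $E_{\min}$ has minimal weight $\bk_0$, so $\bk_0\in\Xi_+^{\min}$.

\begin{theorem}\label{thm:free}
We have $E=\bigoplus_\bn V^\bn E_{\min}$. For each $\bk$, the space $E\cap H^0(Y,\CA_\bk)$ is the sum of the summands with $\phi^\bn\bk_0\le_\Ha\bk$.
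\end{theorem}
\begin{proof}
By Lemma~\ref{lem:U}(2), the sum $E'=\sum V^\bn E_{\min}$ is direct, and each element of $E/E'$ is killed by an admissible polynomial. So if $E'\ne E$, there are $f\in E-E'$, $\gp\in S_p$ and $\alpha\in\FF^\times$ with $(V_\gp-\alpha)f\in E'$. Changing $f$ by an element of $E'$, we may assume that
$$(V_\gp-\alpha)f=\sum_{n_\gp=0}V^\bn f_\bn,\qquad f_\bn\in E_{\min}.$$
Some $f_\bn$ is non-zero, since $V_\gp-\alpha$ is injective. Apply $Q$, and then the operator $\Pi_\bn$ of (\ref{eqn:Pi}), which commutes with $V_\gp$. We find that the non-zero element $Qf_\bn$ of $E^0$ lies in $(V_\gp-\alpha)Q_\gp E$. By Proposition~\ref{prop:E0}(2), this contradicts the choice of $Q_\gp$. Hence $E'=E$.

Now let $f=\sum V^\bn f_\bn\ne0$ with $f_\bn\in E_{\min}$. Apply Proposition~\ref{prop:E0}(3) to $Qf$, and use Corollary~\ref{cor:H0}(2). This gives $\bk_{\min}(f)=\phi^\bm\bk_0$, where $m_\gp=\max\{n_\gp\mid f_\bn\ne0\}$. This weight is the least upper bound for $\le_\Ha$ of the $\phi^\bn\bk_0$ with $f_\bn\ne0$, and the second assertion follows.
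\end{proof}

It remains to remove the dependence on the choices made in defining $E$. Let $\rho$ be as in Theorem~\ref{ithm:main}.

First, $\rho$ occurs for every $\bl$. Indeed $E^0\ne0$ for some $\bl$ and $N$. By (Q4), each $\Theta_\tau$ maps $E^0$ injectively to the corresponding space for $\bl-\be_\theta$, and these vectors $\be_\theta$ generate the finite group $\ZZ^\Sigma/\Lambda$.

Secondly, for given $\bl$ only one coset of weights $\bk$ occurs. A central element $\mu\in\CO_{F,(p)}^\times$ acts on forms of weight $(\bk,\bl)$ by $\prod\theta(\mu)^{k_\theta+2l_\theta}$ or its inverse, according to conventions. If $\mu$ is congruent to $1$ modulo the level, it also acts as a monomial in the $S_v$. So $\rho$ determines this character of $\prod_\gp(\CO_F/\gp)^\times$, and the character determines $\bk+2\bl$ modulo $\Lambda$ \cite[\S9.3]{Di}.

Finally, the decomposition in Theorem~\ref{thm:free} is Hecke-equivariant, and $E_{\min}$ is the part of $E$ of weight $\bk_0$. If $N\mid N'$, then the space $E$ for $N$ is cut out of the one for $N'$ by conditions on the Hecke action. It therefore inherits the decomposition, and $\bk_0$ is independent of $N$. Taking the union over $N$, and then $U$-invariants, gives the formula in Theorem~\ref{ithm:main}.

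Since $\phi^\bn\bk_0\ge_\Ha\bk_0$ for all $\bn$, the formula implies Corollary~\ref{icor}, and part (1) of the corollary shows that $\bk_0$ is unique. \qed

\end{document}
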